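# Pyramid limits of Stiefel and Grassmann manifolds of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits, in Gromov's pyramid topology, of real, complex and quaternionic Stiefel, projective Stiefel and Grassmann manifolds, with no growth restriction on the rank. If $n<N$ and $n/N\to\alpha$, the rescaled Stiefel manifold $V_{N,n}$ converges to the infinite-dimensional Gaussian space of variance $2/(2-\alpha)$, and the projective Stiefel manifold converges to its Hopf quotient. The rescaled Grassmannian converges to the Gaussian space of variance $1/2$ whenever its rank and corank tend to infinity.

## 1. Introduction

Let $F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\beta=\dim_{\mathbb R}F$. Give the space $M_{N,n}$ of $N\times n$ matrices over $F$ the inner product $\langle x,y\rangle=\operatorname{Re}\operatorname{tr}x^*y$. Let $U^F(m)$ be the unitary group over $F$, and let $\mathbb T=U^F(1)$ act by left scalar multiplication. Put
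$$V_{N,n}=\{Q\in M_{N,n}:Q^*Q=I\},\qquad PV_{N,n}=\mathbb T\backslash V_{N,n},\qquad G_{N,n}=V_{N,n}/U^F(n).$$
The manifold $V_{N,n}$ carries its invariant probability measure and, unless stated otherwise, the chordal distance $|Q-Q'|$. The quotients carry the quotient distance and measure.

We write $tZ$ for a space $Z$ with distances multiplied by $t$. Convergence of spaces means weak convergence of pyramids. The pyramids $\Gamma^\infty$, $\mathbb T\backslash\Gamma^\infty$ and $\Gamma^{\infty n}/U^F(n)$ are the limits, as $m\to\infty$, of $\mathbb R^m$, $\mathbb T\backslash F^m$ and $M_{m,n}/U^F(n)$ with their standard Gaussian measures.

### Previous results

Shioya and Takatsu [ST] proved
$$\sqrt{\beta N}\,V_{N,n}\to\Gamma^\infty,\qquad \sqrt{\beta N}\,PV_{N,n}\to\mathbb T\backslash\Gamma^\infty \tag{1.1}$$
for slowly growing $n=n_N$. (They use the equivalent scale $\sqrt{\beta N-1}$.) The hypothesis in their 2015 preprint is slightly stronger than $n=o(N^{1/3})$. The published version, as quoted in [CSUY], covers $n=o(N^{1/3})$. They also proved
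$$\sqrt{\beta N}\,G_{N,n}\to\Gamma^{\infty n}/U^F(n)\qquad\text{for fixed }n. \tag{1.2}$$
Their preprint leaves open the limits without the growth condition, the limit of Grassmannians of growing rank, and the convergence of $\Gamma^{\infty n}/U^F(n)$ as $n\to\infty$.

At the opposite extreme, Cacciatori, Shioya, Ursino and Yokota [CSUY] recently proved that $\sqrt{\beta N}\,K\to\sqrt2\,\Gamma^\infty$ for $K=SO(N),SU(N),Sp(N)$. They also treat $\mathrm{Spin}(N)$ and $O(N)$, and announce results for $U(N)$.

### New results

We settle the whole intermediate range and answer the three questions above. Throughout, $n=n_N$, and $N\to\infty$, possibly along a subsequence. Put
$$\sigma_\alpha=\sqrt{\frac{2}{2-\alpha}}.$$

**Theorem 1.**

1. If $1\le n<N$ and $n/N\to\alpha\in[0,1]$, then $\sqrt{\beta N}\,V_{N,n}\to\sigma_\alpha\Gamma^\infty$.
2. Under the same hypotheses, $\sqrt{\beta N}\,PV_{N,n}\to\sigma_\alpha(\mathbb T\backslash\Gamma^\infty)$. Here $n=N$ is also allowed if $F\ne\mathbb R$.
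3. If $\min(n,N-n)\to\infty$, at any rate, then $\sqrt{\beta N}\,G_{N,n}\to2^{-1/2}\Gamma^\infty$.
4. As $n\to\infty$, $\Gamma^{\infty n}/U^F(n)\to2^{-1/2}\Gamma^\infty$.

Statements (1)–(3) hold for both the chordal and the induced Riemannian distance.

The case $\alpha=1$ of (1) can also be deduced from [CSUY] and the elementary Section 7 below. Our proof does not use their limit theorems.

Let $\Psi$ be the standard normal distribution function.

**Corollary 2.** (a) Each convergence in (1.1) holds if and only if $n=o(N)$.

(b) Let $Z_N$ be the rescaled spaces in Theorem 1(1) or 1(3), and let $s=\sigma_\alpha$ or $s=2^{-1/2}$ respectively. For $\kappa,v\in(0,1)$ and $r>0$,
$$\operatorname{ObsDiam}(Z_N;-\kappa)\to2s\,\Psi^{-1}(1-\kappa/2),$$
$$\inf\{\mu_{Z_N}(A^r):\mu_{Z_N}(A)\ge v\}\to\Psi\big(\Psi^{-1}(v)+r/s\big),$$
where $A^r$ is the open $r$-neighbourhood of the Borel set $A$.

### Method

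We treat the frame $x$ and its normalized projection matrix $w$ as separate variables. In a suitable norm on polynomials in $(x,w)$, the Laplacian of the Stiefel manifold is a small perturbation of an Ornstein–Uhlenbeck operator with two rates, $1-n/(2N)$ and $2$. This lets us transfer polynomials, together with the lengths of their gradients, to Gauss space. A dimension-free inequality then turns approximate gradient bounds into exact ones.

The outline of heat regularization followed by a fixed-degree Haar–Gaussian comparison is also that of [CSUY]. Our use of the Laplacian is a form of Stein's method (compare [Me]). Traceless tensors go back to Weyl [We], and their role here resembles that of harmonic polynomials in [FKMW].

## 2. Facts about pyramids

Write $Z'\prec Z$ if there is a measure-preserving 1-Lipschitz map $Z\to Z'$. A pyramid is a nonempty, box-closed, directed, downward closed family of metric measure spaces. A space $Z$ is identified with $\{Z':Z'\prec Z\}$. We use the following facts from [Sh] and [OS]; see also [CSUY, §2].

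**(P1)** The space of pyramids is compact and metrizable.

**(P2)** If $Z_j\to\mathcal P$, then $\mathcal P$ consists of the box limits of sequences $Z_j'\prec Z_j$. Weak convergence of measures on a fixed complete separable metric space implies box convergence.

**(P3)** Call a compactly supported probability measure $\nu$ on $\mathbb R^k$ a *measurement* of $\mathcal P$ if $(\mathbb R^k,\|\cdot\|_\infty,\nu)\in\mathcal P$. If every measurement of $\mathcal P$ is one of $\mathcal P'$, then $\mathcal P\subset\mathcal P'$. If $Z_j\to\mathcal P$, every measurement of $\mathcal P$ is a weak limit of laws of uniformly bounded $k$-tuples of 1-Lipschitz functions on $Z_j$.

The standard Gaussian measure on any Euclidean space is denoted by $\gamma$.

## 3. Repairing a gradient bound

**Lemma 3.** Let $g\in W^{1,2}(\gamma)$ on a Euclidean space, and let $L>0$. There is an $L$-Lipschitz function $u$ with
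$$\|g-u\|_{L^2(\gamma)}\le\theta:=\|(|\nabla g|-L)_+\|_{L^2(\gamma)}.$$
If $g$ is invariant under a compact group of linear isometries, $u$ can be chosen invariant.

*Proof.* Choose a smooth convex $\phi:[0,\infty)\to[0,\infty)$ that vanishes exactly on $[0,L]$ and has $\phi''=1$ near infinity. For $\delta>0$ put
$$\psi(\xi)=\tfrac\delta2|\xi|^2+\delta^{-1}\phi(|\xi|).$$
Then $\delta I\le D^2\psi\le C_\delta I$. Let $u_\delta$ minimize the coercive convex functional $\frac12\|u-g\|_2^2+\int\psi(\nabla u)\,d\gamma$ on $W^{1,2}(\gamma)$. The field $v=D\psi(\nabla u_\delta)\in L^2(\gamma)$ satisfies
$$\nabla^*v=g-u_\delta,\qquad\text{where }\nabla^*v(z)=\langle z,v\rangle-\operatorname{div}v. \tag{3.1}$$
In particular, $\operatorname{div}D\psi(\nabla u_\delta)\in L^2_{\rm loc}$. Interior regularity for uniformly convex integrands with bounded Hessian [Ev, §8.3.1] gives $u_\delta\in W^{2,2}_{\rm loc}$. Thus $Dv=D^2\psi(\nabla u_\delta)D^2u_\delta$ is the product of a positive definite and a symmetric matrix, so $\operatorname{tr}((Dv)^2)\ge0$.

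For $\chi\in C_c^\infty$, apply the Gaussian identity
$$\int\nabla^*v\,\nabla^*\tilde v\,d\gamma=\int\big[\langle v,\tilde v\rangle+\operatorname{tr}(Dv\,D\tilde v)\big]d\gamma$$
to $\tilde v=\chi v$, and integrate by parts once more. This gives
$$\int\chi\big[(\nabla^*v)^2-|v|^2-\operatorname{tr}((Dv)^2)\big]d\gamma=\int\big[2\langle\nabla\chi,v\rangle\nabla^*v-D^2\chi(v,v)\big]d\gamma.$$
Take $\chi=\chi_0(\cdot/R)$, where $0\le\chi_0\le1$ and $\chi_0=1$ near $0$, and let $R\to\infty$. We obtain $\|v\|_2\le r_\delta:=\|g-u_\delta\|_2$.

Write $v=\delta\nabla u_\delta+v'$. The field $v'$ is a nonnegative multiple of $\nabla u_\delta$ and vanishes where $|\nabla u_\delta|\le L$. Hence $|v'|\le|v|$ and $\langle\nabla u_\delta,v'\rangle\ge L|v'|$. Testing (3.1) against $g-u_\delta$ gives
$$r_\delta^2=\int\langle\nabla g-\nabla u_\delta,v\rangle\,d\gamma\le\tfrac\delta4\|\nabla g\|_2^2+\theta r_\delta.$$
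So $\limsup_{\delta\to0}r_\delta\le\theta$.

Comparison with the competitor $0$ gives $\int\phi(|\nabla u_\delta|)\,d\gamma\le\frac\delta2\|g\|_2^2$. Therefore $u_\delta$ is bounded in $W^{1,2}(\gamma)$ as $\delta\to0$. By convexity, a weak limit point $u$ satisfies $\|g-u\|_2\le\theta$ and $\int\phi(|\nabla u|)\,d\gamma=0$, so it is $L$-Lipschitz. Averaging over the group gives the last assertion. ∎

## 4. The Laplacian in two variables

Let $X=X_{N,n}=\{x\in M_{N,n}:x^*x=\beta NI\}$, which is $\sqrt{\beta N}\,V_{N,n}$. Put
$$h=(\beta N)^{-1/2},\quad a=n/N,\quad\lambda=1-a/2,\quad Q=hx,\quad P=QQ^*.$$
If $n<N$, put
$$b=\sqrt{2a(1-a)},\qquad\varepsilon=h/b,\qquad w=\varepsilon(xx^*-\beta nI).$$
Then $P=aI+bhw$ and $h\le\varepsilon\le\min(n,N-n)^{-1/2}$. Let $\mathrm{Herm}_N$ be the space of Hermitian matrices, and define
$$E=M_{N,n}\oplus\mathrm{Herm}_N,\qquad Y:X\to E,\quad Y(x)=(x,w).$$
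We also write $y=(x,w)$ for a general point of $E$. If $n=N$, we put $\varepsilon=h$, $E=M_{N,N}$ and $Y(x)=x$, and omit all terms below that involve the Hermitian component.

The group $U^F(N)\times U^F(n)$ acts on $E$ by $(x,w)\mapsto(uxv^*,uwu^*)$, and $Y$ is equivariant.

For $y\in E$ define a quadratic form in $\zeta=(\xi,\eta)\in E$ by
$$\begin{aligned}R_y(\zeta)={}&-\tfrac{bh}2\langle\xi,w\xi\rangle-\tfrac{h^2}2\langle\xi,x\xi^*x\rangle+4\varepsilon(1-a)\langle\xi,\eta x\rangle\\&-4h^2\langle\xi,w\eta x\rangle+4\varepsilon(1-2a)\langle\eta,w\eta\rangle-4h^2\langle\eta,w\eta w\rangle.\end{aligned} \tag{4.1}$$
All six coefficients are at most $4\varepsilon$ in absolute value. Let $(R_y^{ij})$ be the symmetric matrix of this form in orthonormal coordinates. For polynomials $p$ on $E$, set
$$\begin{aligned}\mathcal Lp&=\lambda(\Delta_xp-\langle x,\nabla_xp\rangle)+2(\Delta_wp-\langle w,\nabla_wp\rangle),\\ \mathcal Rp&=\textstyle\sum_{i,j}R_y^{ij}\partial_i\partial_jp+(1-\beta/2)h^2\langle x,\nabla_xp\rangle,\\ \mathcal G(p)&=\lambda|\nabla_xp|^2+2|\nabla_wp|^2=\tfrac12\mathcal L(p^2)-p\mathcal Lp.\end{aligned}$$

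**Lemma 4.** The Laplace–Beltrami operator and gradient of $X$ satisfy
$$\Delta_X(p\circ Y)=(\mathcal Lp+\mathcal Rp)\circ Y, \tag{4.2}$$
$$|\nabla_X(p\circ Y)|^2=\big(\mathcal G(p)+\tfrac12\mathcal R(p^2)-p\mathcal Rp\big)\circ Y. \tag{4.3}$$

*Proof.* The normal space at $x$ is $\{xS:S=S^*\}$, and the tangential projection is
$$\pi\xi=\xi-\tfrac12P\xi-\tfrac12Q\xi^*Q. \tag{4.4}$$
The function $\langle\zeta,Y\rangle$ has ambient gradient $\xi+2\varepsilon\eta x$, and $\pi(\eta x)=(I-P)\eta x$. Hence
$$|\nabla_X\langle\zeta,Y\rangle|^2=\langle\xi,\pi\xi\rangle+4\varepsilon\langle\xi,(I-P)\eta x\rangle+4b^{-2}\operatorname{Re}\operatorname{tr}\big(\eta(I-P)\eta P\big).$$
Substituting $P=aI+bhw$ turns the right side into $\lambda|\xi|^2+2|\eta|^2+R_Y(\zeta)$.

By equivariance, it suffices to compute $\Delta_XY$ at $x_0=h^{-1}\binom{I_n}{0}$. The vector $\Delta_Xx$ is normal, so it equals $x_0S$ with $S$ Hermitian. The matrix $S$ commutes with $U^F(n)$ and is therefore a real scalar. Since $|x|^2=\beta Nn$ is constant,
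$$-\langle\Delta_Xx,x\rangle=\dim X=\beta Nn-n-\beta n(n-1)/2.$$
Thus $\Delta_Xx=-\big(\lambda+(\beta/2-1)h^2\big)x$.

Similarly, $\Delta_Xw$ at $x_0$ is Hermitian, has trace zero and commutes with $U^F(n)\times U^F(N-n)$. It is therefore a multiple of $w$. We have $|w|^2=\beta N^2/2$. The differential of $w$ sends a tangent vector $\binom AB$ to $b^{-1}\begin{pmatrix}0&B^*\\B&0\end{pmatrix}$, so its squared Hilbert–Schmidt norm is $2\beta n(N-n)/b^2=\beta N^2$. Hence $\Delta_Xw=-2w$.

The chain rule now gives both formulas. ∎

## 5. An invariance principle

Constants $C_d$ and $\varepsilon_d>0$ depend on the degree $d$, but not on $N$ or $n$.

### A norm on polynomials

Regard $\mathsf A=F^N$ and $\mathsf B=F^n$ as real Euclidean spaces. The finite group $J=F\cap\{\pm1,\pm\mathrm i,\pm\mathrm j,\pm\mathrm k\}$ acts orthogonally on both by right multiplication. A matrix over $F$ is the same as a real-linear map commuting with $J$. Its adjoint is the real transpose, and for a square matrix the real trace is $\beta\operatorname{Re}\operatorname{tr}$. We thus have embeddings
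$$M_{N,n}\subset\mathsf A\otimes\mathsf B,\qquad\mathrm{Herm}_N\subset\mathsf A\otimes\mathsf A,$$
which multiply inner products by $\beta$. All tensor products are over $\mathbb R$.

A *tensor* is an element of a tensor product of copies of $\mathsf A$ and $\mathsf B$, called its *slots*. The two types of slot are distinguished even when $n=N$. A *move* is one of the following:

- a permutation of the slots;
- the application of an element of $J$ to one slot;
- the contraction of two slots of the same type.

Let $\|T\|_*$ be the largest Euclidean norm of a tensor obtained from $T$ by a finite, possibly empty, sequence of moves. The number of distinct composites of moves is bounded in terms of the number of slots. Clearly $\|\cdot\|_*$ is a norm that moves do not increase. Moreover,
$$\|T\otimes T'\|_*\le\|T\|_*\|T'\|_*.$$
Indeed, we may perform first the $J$-moves and the contractions internal to $T$ or to $T'$. The remaining contractions form a matrix product, and the Hilbert–Schmidt norm is submultiplicative.

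Call $T$ *traceless* if every sequence of moves containing a contraction annihilates it. In that case $\|T\|_*=|T|$.

Every real polynomial on $E$ can be written
$$p(x,w)=\sum_{r,s}\langle T_{r,s},x^{\otimes r}\otimes w^{\otimes s}\rangle.$$
There is a unique *canonical* choice with $T_{r,s}\in\operatorname{Sym}^r(M_{N,n})\otimes\operatorname{Sym}^s(\mathrm{Herm}_N)$. It is obtained from any other choice by averaging over a finite group of contraction-free composites of moves. This group is generated by the diagonal action of $J$ on each pair of slots, the flips of the $w$-pairs, and the permutations of like pairs.

Define $\|p\|_*=\sum\|T_{r,s}\|_*$ using the canonical tensors. Any other representation gives an upper bound for this norm, so
$$\|pq\|_*\le\|p\|_*\|q\|_*. \tag{5.1}$$
Let $\mathrm{Pol}_d$ be the space of polynomials of degree at most $d$. Let $\mathcal H_d\subset\mathrm{Pol}_d$ consist of those whose canonical tensors are traceless. The action of $U^F(N)\times U^F(n)$ commutes with all moves, so it preserves $\mathcal H_d$.

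**Lemma 5.** The operators $\Delta_x$, $\Delta_w$ and $\mathcal R$ preserve $\mathrm{Pol}_d$, and on this space
$$\|\Delta_xp\|_*+\|\Delta_wp\|_*\le C_d\|p\|_*,\qquad\|\mathcal Rp\|_*\le C_d\,\varepsilon\|p\|_*.$$

*Proof.* We may assume that $p$ has a single canonical tensor $T$. Up to constants bounded by $C_d$, the $xx$, $xw$ and $ww$ blocks of its Hessian are obtained by leaving two pairs of slots of $T$ free and inserting $x$ or $w$ into the other pairs.

Consider the forms $|\xi|^2$, $|\eta|^2$ and the six forms in (4.1). Each is $\beta^{-1}$ times the real trace of a cyclic word. The word has exactly two letters from $\{\xi,\xi^*,\eta\}$, and each of the two gaps between them contains at most one letter, $x$ or $w$. The associated second-order operator therefore regroups the four free slots into two pairs. Each new pair is either contracted or receives one copy of $x$ or $w$.

For example, in real indices, $\langle\xi,w\eta x\rangle$ and $\langle\xi,w\xi\rangle$ produce
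$$\sum T_{ic,jk,\dots}\,w_{ij}x_{kc}\cdots\qquad\text{and}\qquad\sum T_{ic,jc,\dots}\,w_{ij}\cdots.$$
In every case the result has degree at most $d$ and is represented by a bounded multiple of a tensor obtained from $T$ by moves.

The coefficients in (4.1) are $O(\varepsilon)$. The first-order part of $\mathcal R$ multiplies $p$ by a scalar of size at most $dh^2$. This proves the lemma. ∎

### Moments and traceless representatives

Let $K$ be $SO(N)$, $SU(N)$ or $Sp(N)$, according to $F$, and put $X^0=h^{-1}K\subset X_{N,N}$. Let $\mu$ be the law of $Y$ under the invariant measure of $X$. When $n=N$, we also allow $\mu$ to be the Haar measure of $X^0$. We write $\mu(p)$ and $\gamma(p)$ for integrals over $E$.

**Lemma 6.** For $p\in\mathrm{Pol}_d$ we have $|\gamma(p)|\le C_d\|p\|_*$. If $\varepsilon\le\varepsilon_d$, then
$$|\mu(p)-\gamma(p)|\le C_d\,\varepsilon\|p\|_*.$$

*Proof.* Let $\mathcal S=\exp\big(\frac12(\Delta_x+\Delta_w)\big)$. By Lemma 5, $\mathcal S$ and $\mathcal S^{-1}$ have norm at most $C_d$ on $\mathrm{Pol}_d$. The first claim follows from $\gamma(p)=(\mathcal Sp)(0)$.

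The operator $\mathcal S^{-1}$ sends monomials to Hermite polynomials. Hence $\mathcal S\mathcal L\mathcal S^{-1}$ multiplies bidegree $(r,s)$ by $-(\lambda r+2s)$. Since $\lambda\ge\frac12$, the equation $\mathcal Lu=p-\gamma(p)$ has a solution $u\in\mathrm{Pol}_d$ with $\|u\|_*\le C_d\|p\|_*$. Integrating (4.2) over $X$ gives
$$\mu(p)-\gamma(p)=-\mu(\mathcal Ru).$$
In the dual norm of the finite-dimensional space $\mathrm{Pol}_d$, it follows that
$$\|\mu-\gamma\|\le C_d\varepsilon\|\mu\|\le C_d\varepsilon(\|\mu-\gamma\|+C_d).$$
For small $\varepsilon$, the term $\|\mu-\gamma\|$ on the right can be absorbed.

Finally, polynomials of degree less than $N$ have the same integral over $X_{N,N}$ and $X^0$. For $F=\mathbb H$ the two spaces coincide. For $F=\mathbb R,\mathbb C$, a monomial of such degree omits some column. Dividing that column by the determinant sends Haar measure on $U^F(N)$ to Haar measure on $K$ and leaves the monomial unchanged. ∎

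**Lemma 7.** For every $p\in\mathrm{Pol}_d$ there is $q\in\mathcal H_d$ with $q\circ Y=p\circ Y$. If $p$ depends only on $w$, then $q$ can be chosen to depend only on $w$. For $\varepsilon\le\varepsilon_d$,
$$\|q\|_*\le C_d\|q\|_{L^2(\mu)}\qquad(q\in\mathcal H_d). \tag{5.2}$$
In particular, $q$ is then determined by its values on $\operatorname{supp}\mu$.

*Proof.* The traceless tensors form the common kernel of the maps $c$ that apply some $g\in J$ to one slot and then contract it with another. So every tensor is a traceless tensor plus a sum of tensors $c^*T'$. The polynomial represented by $c^*T'$ is $\langle T',c(x^{\otimes r}\otimes w^{\otimes s})\rangle$.

Suppose that $c$ joins two different factors. Since $x$ and $w$ commute with $J$, it replaces those factors by $x^*x$, $xx^*$, $wx$ or $w^2$, up to transposition and an element of $J$. On $Y(X)$ these products are affine in $(x,w)$:
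$$x^*x=\beta NI,\qquad xx^*=\beta nI+w/\varepsilon,\qquad wx=\varepsilon\beta(N-n)x,$$
and $w^2$ is affine in $w$ because $P^2=P$.

If $c$ joins the two slots of one factor $w$, it produces the real trace of $gw$, up to sign. This vanishes on $Y(X)$, because $w$ is symmetric with trace zero and each $g\ne\pm1$ is antisymmetric.

In both cases the degree drops. Averaging to the canonical tensor preserves tracelessness, so induction on the degree proves the first two assertions.

Each bihomogeneous component of $q\in\mathcal H_d$ is annihilated by $\Delta_x$ and $\Delta_w$, and so is fixed by $\mathcal S^{-1}$. Orthogonality of Hermite polynomials gives $\gamma(q^2)=\sum\beta^{r+s}r!\,s!\,|T_{r,s}|^2$. By Lemma 6 and (5.1),
$$\|q\|_*^2\le C_d\gamma(q^2)\le C_d\mu(q^2)+C_d\varepsilon\|q\|_*^2.$$
This proves (5.2). ∎

### From moments to laws

Fix a sequence $(N,n)$ with $\varepsilon\to0$. Call a sequence of polynomials *tame* if its degrees and its norms $\|\cdot\|_*$ are bounded. We suppress the index $N$. Sums and products of tame sequences are tame. By Lemma 6, a tame sequence is bounded in $L^q(\mu)$ and $L^q(\gamma)$ for every $q<\infty$.

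If $p$ is tame, then Lemmas 4–6 show that $\mathcal G(p)$ is tame and
$$|\nabla_X(p\circ Y)|^2-\mathcal G(p)\circ Y\to0\quad\text{in }L^2. \tag{5.3}$$
When $n=N$, this also holds in $L^2(X^0)$.

The law of a Gaussian polynomial need not be determined by its moments, so the next statement requires more than Lemma 6.

**Proposition 8.** Let $p_1,\dots,p_k$ be tame. The bounded-Lipschitz distance $d_{BL}$ between the laws of $(p_1,\dots,p_k)$ under $\mu$ and under $\gamma$ tends to zero.

*Proof.* Both sequences of laws are tight, so we may assume that both converge. By the Cramér–Wold device and uniqueness of Stieltjes transforms, it suffices to prove
$$\mu(v)-\gamma(v)\to0,\qquad v=(p-\tau)^{-1},$$
for one tame sequence $p\in\mathrm{Pol}_d$ and fixed $\tau\in\mathbb C\setminus\mathbb R$. For complex polynomials we add the norms of the real and imaginary parts. Constants in this proof are independent of $N$.

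For $z\in E$, let $D^mv(z)$ be the homogeneous polynomial $y\mapsto\partial_t^mv(z+ty)|_{t=0}$. We claim that
$$\int\|D^mv(z)\|_*^2\,d\gamma(z)\le C_m. \tag{5.4}$$
All derivatives of $s\mapsto(s-\tau)^{-1}$ are bounded on $\mathbb R$. By the chain rule, (5.1) and Hölder's inequality, it suffices to bound every moment of $\|D^jp(z)\|_*$ for $j\le d$.

The tensors of $D^jp(z)$ are bounded linear combinations of tensors obtained by inserting the components of $z$ into some pairs of slots of a canonical tensor $T$ of $p$. Apply any composite of moves to the free slots of such a tensor. The squared Euclidean norm of the result is a polynomial in $z$, represented by a tensor obtained from $T\otimes T$ by moves. It is therefore tame and has bounded moments. There are boundedly many composites, so (5.4) follows.

Let $v=\sum_mv_m$ be the Hermite expansion by degree. Gaussian integration by parts gives
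$$v_m=\frac1{m!}\,\mathcal S^{-1}\!\int D^mv(z)\,d\gamma(z),\qquad\sum_{m\ge\ell}\frac{m!}{(m-\ell)!}\|v_m\|_2^2=\int|\nabla^\ell v|^2d\gamma,$$
where the $L^q$ norms are Gaussian. The first identity and (5.4) show that each $v_m$ is tame. The Hilbert–Schmidt norm $|\nabla^\ell v|$ is at most $C_\ell\|D^\ell v\|_*$. So the second identity, with $\ell=d+4$, gives $\|v_m\|_2\le Cm^{-d/2-2}$ for $m\ge1$.

Hypercontractivity [Ja, Ch. 5] states that $\|u\|_q\le(q-1)^{m/2}\|u\|_2$ for real polynomials of degree at most $m$ and $q\ge2$. Therefore
$$\|(p-\tau)v_m\|_2\le\|p-\tau\|_{2m+2}\,\|v_m\|_{2+2/m}\le Cm^{d/2}\|v_m\|_2\le Cm^{-2}.$$
Thus $u=\sum_{m\le m_0}v_m$ satisfies $\|(p-\tau)u-1\|_{L^2(\gamma)}\le C/m_0$.

For fixed $m_0$, both $u$ and $|(p-\tau)u-1|^2$ are tame. Lemma 6 gives
$$\mu(u)-\gamma(u)\to0,\qquad\limsup_N\|(p-\tau)u-1\|_{L^2(\mu)}\le C/m_0.$$
Since $|u-v|\le|(p-\tau)u-1|/|\operatorname{Im}\tau|$ pointwise, $\limsup_N|\mu(v)-\gamma(v)|\le C'/m_0$. Let $m_0\to\infty$. ∎

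## 6. The upper inclusion

We work with a Riemannian manifold $M$ in one of three settings. In each, $K$ acts transitively and isometrically on the left.

- **Setting I.** $M=X_{N,n}$, where $n\to\infty$ and $\limsup n/N<1$.
- **Setting II.** $M=X^0$, with the metric induced from $M_{N,N}$.
- **Setting III.** $F=\mathbb R$ and $M=X^0$. We write $x=(x',x_N)$, where $x_N$ is the last column, and pull the metric back by the diffeomorphism $x\mapsto x'\in X_{N,N-1}$.

In Settings II and III we use Sections 4 and 5 with $n=N$, $\lambda=\frac12$ and the Haar measure of $X^0$. In all settings $\varepsilon\to0$. Setting III is needed only for real projective Stiefel manifolds with $N$ odd, where $-I\notin K$.

Put $\mathcal G_M=\mathcal G$ in Settings I and II. In Setting III put
$$\mathcal G_M(p)=\tfrac12|\nabla_{x'}p|^2+|\nabla_{x_N}p|^2.$$

**Lemma 9.** If $p$ is tame, then $\mathcal G_M(p)$ is tame, and $|\nabla_M(p\circ Y)|^2-\mathcal G_M(p)\circ Y\to0$ in $L^1(M)$.

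*Proof.* In Setting I, and in Setting II with $F\ne\mathbb C$, this is (5.3). In Setting II with $F=\mathbb C$,
$$|\nabla_Xp|^2-|\nabla_Mp|^2=\frac{(Zp)^2}{2N^2},\qquad Zp=\partial_tp(e^{\mathrm it}x)|_{t=0}.$$
The operator $Z$ acts on tensors as a sum of boundedly many $J$-moves, so $Zp$ is tame and the claim follows.

In Setting III write $hx=(U',u)$ and $\nabla p=\xi=(\xi',\xi_N)$. The tangent vector
$$hx\begin{pmatrix}A&-c\\c^T&0\end{pmatrix}$$
has squared length $|A|^2+2|c|^2$ in $X$ and $|A|^2+|c|^2$ in $M$. Hence
$$|\nabla_Mp|^2=|\nabla_Xp|^2+\tfrac12\big|\xi'^Tu-U'^T\xi_N\big|^2.$$
Since $|U'^T\xi_N|^2=|\xi_N|^2-\langle\xi_N,u\rangle^2$, the last term differs from $\frac12|\xi_N|^2$ by at most $C|\xi|\,|\xi^Tu|$.

Let $e_N\in\mathsf B$ be the last basis vector, so that $\|e_N\|_*=1$. The polynomials
$$|\xi_N|^2\qquad\text{and}\qquad|\xi^Tx_N|^2=\sum_{i,j,l}\xi_{il}\xi_{jl}x_{iN}x_{jN}$$
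are represented by bounded combinations of tensors obtained by moves from $T\otimes T'\otimes e_N\otimes e_N$, where $T,T'$ are canonical tensors of $p$. Both are therefore tame. In particular, $|\xi^Tu|=h|\xi^Tx_N|\to0$ in $L^2$. Now apply (5.3). ∎

**Lemma 10.** In each setting, for every $\delta>0$ there is $d$ with the following property. For all large $N$ and every 1-Lipschitz $f:M\to\mathbb R$, there is $p\in\mathcal H_d$ with
$$\|p\circ Y-f\|_2\le\delta,\qquad\|(|\nabla_M(p\circ Y)|-1)_+\|_2\le\delta,\qquad\|p\|_*\le C_d\|f\|_2.$$
The polynomial $p$ is fixed by every element of $U^F(N)\times U^F(n)$ that preserves the set $M$ and the function $f$. In Setting I, if $f$ is right $U^F(n)$-invariant, then $p$ depends only on $w$.

*Proof.* **Smoothing.** Let $(A_i)$ be an orthonormal basis of the Lie algebra $\mathfrak k$ of $K$. Put
$$D_if(x)=h\,\partial_tf(e^{tA_i}x)|_{t=0},\qquad\Omega=-\sum_iD_i^2.$$
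The map $\mathfrak k\to T_xM$, $A\mapsto hAx$, has norm at most 1 and has a uniformly bounded right inverse. This is clear in Settings II and III. In Setting I, lift the tangent vector $\binom AB$ at $x_0$ to $\begin{pmatrix}A&-B^*\\B&A'\end{pmatrix}$, where $A'=-\frac{\operatorname{tr}A}{N-n}I$ if $F=\mathbb C$ and $A'=0$ otherwise. Here $|A'|^2\le\frac n{N-n}|A|^2$. Consequently
$$\sum_i(D_if)^2\le|\nabla_Mf|^2\le C\sum_i(D_if)^2,$$
with $C$ independent of $N$. In particular, $\|\Omega^{1/2}f\|_2\le1$.

The function $f_t=e^{-t\Omega}f$ is an average of $K$-translates of $f$, so it is 1-Lipschitz. Let $g=\mathbf 1_{[0,\Lambda]}(\Omega)f_t$. The spectral theorem gives $\|g\|_2\le\|f\|_2$ and
$$\|f-f_t\|_2^2\le t,\qquad\|f_t-g\|_2^2\le\Lambda^{-1},\qquad\|\nabla_M(f_t-g)\|_2^2\le Ce^{-2t\Lambda}.$$
Choose $t$ small and then $\Lambda$ large, independently of $N$ and $f$. Then $g$ satisfies the first two required estimates. Since $\Omega$ commutes with the left and right multiplications that preserve $M$, the function $g$ inherits the symmetries of $f$.

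**Degree.** Lifted to $K$, the operator $\Omega$ is $h^2$ times the Casimir operator. Its eigenfunctions with eigenvalue at most $\Lambda$ are polynomials of degree at most $d=\lceil4\Lambda\rceil$ in the real matrix entries. This is [CSUY, Proposition 4.1], and we recall the argument.

For $SO(N)$ and $Sp(N)$, the representation of highest weight $(l_i)$ occurs in the $q$-th tensor power of the standard one, where $q=\sum|l_i|$. The Casimir eigenvalues are respectively
$$\tfrac12\sum_{i\le N/2}|l_i|(|l_i|+N-2i)\qquad\text{and}\qquad\sum_{i\le N}l_i(l_i+2N+2-2i).$$
For $SU(N)$, the representation of highest weight $\sum m_r\omega_r$ occurs in a product of $q=\sum m_r\min(r,N-r)$ standard and dual representations. Its Casimir eigenvalue is at least $\sum m_rr(N-r)$. In all three cases the eigenvalue is at least $\beta Nq/4$; in the first two, use $l_i^2\ge|l_i|$ and Chebyshev's sum inequality.

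Thus $g$ is a polynomial of degree at most $d$ in Settings II and III. In Setting I, its lift is such a polynomial in $(Q,Q')\in K$, where $Q'$ consists of the last $N-n$ columns. Average this polynomial over the stabilizer $SO(N-n)$, $SU(N-n)$ or $Sp(N-n)$, acting on $Q'$. By the first fundamental theorem of invariant theory [We], invariants of degree less than $N-n$ are polynomials in $Q'Q'^*$. On $K$ we have $Q'Q'^*=I-QQ^*$. Hence, once $N-n>d$, the function $g$ is a polynomial of degree at most $d$ in $x$.

If $g$ is right $U^F(n)$-invariant, average also over $U^F(n)$. The first fundamental theorem for this group expresses $g$ as a polynomial of degree at most $d$ in $xx^*$, hence in $w$.

Let $p\in\mathcal H_d$ be the representative of $g$ given by Lemma 7. The norm bound is (5.2), and the invariance of $p$ follows from its uniqueness. ∎

**Proposition 11.** For the Riemannian distances, every subsequential limit $\mathcal P$ in Theorem 1(1)–(3) is contained in the asserted limit.

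*Proof.* Let $\nu$ be a measurement of $\mathcal P$ on $\mathbb R^k$. By (P3), it is the limit of the laws of uniformly bounded tuples $(f_1,\dots,f_k)$ of 1-Lipschitz functions on $X_{N,n}$. These are $\mathbb T$-invariant in case (2), and right $U^F(n)$-invariant in case (3).

**Step 1: reduction to the three settings.** In case (3), the isometry $P\mapsto I-P$ from $G_{N,n}$ to $G_{N,N-n}$ lets us assume $n\le N/2$. We are then in Setting I.

In cases (1) and (2), we use that deleting columns is 1-Lipschitz, measure-preserving and $\mathbb T$-equivariant. If $\alpha<1$, we may therefore replace $n$ by $\max(n,\lfloor\sqrt N\rfloor)$, which puts us in Setting I.

If $\alpha=1$, pull the $f_i$ back to $X_{N,N}$ and restrict them to $X^0$. Their joint law is unchanged, because $K$ is transitive on $V_{N,n}$ for $n<N$, and on $PV_{N,N}$ for $F\ne\mathbb R$. Pass to a subsequence on which $N$ has constant parity. Use Setting III in case (2) when $F=\mathbb R$ and $N$ is odd, and Setting II otherwise.

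In cases (1) and (2) we now have $\lambda^{-1/2}\to\sigma_\alpha$.

**Step 2: transfer to Gauss space.** Fix $\delta>0$. Lemma 10 gives tame approximations $p=(p_1,\dots,p_k)$. Apply Proposition 8 to the $p_i$ and the $\mathcal G_M(p_i)$. The latter are bounded in $L^2$ under both measures, hence uniformly integrable. Together with Lemma 9, this yields
$$\limsup_Nd_{BL}(p_\#\gamma,\nu)\le k\delta,\qquad\limsup_N\big\|\big(\sqrt{\mathcal G_M(p_i)}-1\big)_+\big\|_{L^2(\gamma)}\le\delta. \tag{6.1}$$

**Step 3: cases (1) and (3).** In case (1), $\mathcal G_M(p_i)\ge\lambda|\nabla p_i|^2$, and we put $L_N=\lambda^{-1/2}$. In case (3), $p_i$ depends only on $w$, so $\mathcal G_M(p_i)=2|\nabla p_i|^2$, and we put $L_N=2^{-1/2}$. In both cases
$$\limsup_N\|(|\nabla p_i|-L_N)_+\|_{L^2(\gamma)}\le\sqrt2\,\delta. \tag{6.2}$$
For large $N$, Lemma 3 gives $L_N$-Lipschitz functions on $E$ within $2\delta$ of the $p_i$ in $L^2(\gamma)$. Let $s=\lim L_N$. Multiplication by $s/L_N$ makes these functions $s$-Lipschitz and changes them by $o(1)$ in $L^2$.

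Thus $\nu$ is within $4k\delta$ of the law of a tuple of $s$-Lipschitz functions on a finite-dimensional Gauss space. Since $\delta$ is arbitrary and pyramids are box-closed, $\nu$ is a measurement of $s\Gamma^\infty$.

**Step 4: case (2).** We first check that the $p_i$ are $\mathbb T$-invariant. In Setting I, and in Setting II when $\mathbb T\subset K$, this is part of Lemma 10. In Setting II with $F=\mathbb C$, the $p_i$ are invariant under the $N$-th roots of unity. Since their degree is less than $N$, they are invariant under $\mathbb T$.

In Setting III, the $p_i$ are invariant under right multiplication by $\operatorname{diag}(-I_{N-1},1)\in K$. Identify $x_N$ with the diagonal of a real symmetric matrix $w$, and rename $x'$ as $x$. The $p_i$ become $\mathbb T$-invariant polynomials on $M_{N,N-1}\oplus\mathrm{Herm}_N$, and their Gaussian laws and gradient lengths are unchanged.

In every setting we therefore have polynomials $p_i(x,w)$ that satisfy (6.1), are invariant under $(x,w)\mapsto(tx,tw\bar t)$ for $t\in\mathbb T$, and obey
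$$\mathcal G_M(p_i)\ge\lambda\big(|\nabla_xp_i|^2+2|\nabla_wp_i|^2\big). \tag{6.3}$$

We now replace $w$ by additional Gaussian columns. For $z\in M_{N,m}$ put
$$w_m=\frac{zz^*-\beta mI}{\sqrt{2\beta m}},\qquad\tilde p_i(x,z)=p_i(x,w_m).$$
The $\tilde p_i$ are invariant under $(x,z)\mapsto(tx,tz)$. For standard Gaussian $z$, the matrix $w_m$ is centred and $\operatorname{Var}\langle\eta,w_m\rangle=|\eta|^2$. For fixed $N$ and $m\to\infty$, the central limit theorem shows that $w_m$ converges in law to the standard Gaussian on $\mathrm{Herm}_N$, and all its moments stay bounded. With $\eta=\nabla_wp_i(x,w_m)$,
$$|\nabla_z\tilde p_i|^2=\frac{2|\eta z|^2}{\beta m}=2|\eta|^2+\sqrt{\frac8{\beta m}}\,\langle\eta^2,w_m\rangle.$$

Choose $m=m(N)$ sufficiently large. By (6.3), the $\tilde p_i$ then satisfy the first inequality of (6.1), and they satisfy (6.2) with $L_N=\lambda^{-1/2}$. Repeat Step 3 with the invariant version of Lemma 3. This shows that $\nu$ is a measurement of $\sigma_\alpha(\mathbb T\backslash\Gamma^\infty)$.

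In all three cases, (P3) completes the proof. ∎

## 7. The lower inclusion

**Proposition 12.** For the chordal distances, every subsequential limit $\mathcal P$ in Theorem 1(1)–(3) contains the asserted limit. In (1) and (2) this holds for all $1\le n\le N$.

*Proof.* Fix $k$. We construct a map $\Phi$ from $X$ to a fixed Euclidean space with three properties:

- its law converges to $\gamma$;
- the operator norm $\|d\Phi_x\|$ on $T_xX$ converges in probability to a constant $c>0$;
- for some positive $\theta_N\to0$ and all $x,\tilde x\in X$,
$$|\Phi(\tilde x)-\Phi(x)|\le\|d\Phi_x\|\,|\tilde x-x|+\theta_N|\tilde x-x|^2. \tag{7.1}$$

For the third property, note that $z=\tilde x-x$ satisfies $x^*z+z^*x=-z^*z$. The normal component of $z$ at $x$ is therefore $-\frac h2Qz^*z$, of norm at most $\frac h2|z|^2$.

In cases (1) and (2), take $\Phi(x)=(x_{11},\dots,x_{k1})\in F^k$. This map is $\mathbb T$-equivariant and satisfies (7.1) with $\theta_N=h/2$. The first column is uniform on the sphere of radius $\sqrt{\beta N}$ in $\mathbb R^{\beta N}$, so the law of $\Phi$ converges to $\gamma$. By (4.4),
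$$\|d\Phi_x\|^2=\max_{e\in F^k,\ |e|=1}\big(1-\tfrac12\langle e,Pe\rangle\big)+O(h^2|\Phi(x)|^2).$$
For each fixed unit vector $e$, the variable $\langle e,Pe\rangle$ has a beta distribution with mean $n/N$ and variance $O(1/N)$; it equals 1 if $n=N$. By polarization, the upper left $k\times k$ corner of $P$ tends to $\alpha I$ in probability. Thus $c=1/\sigma_\alpha$.

In case (3), take the $U^F(n)$-invariant map $\Phi(x)=(w_{11},\dots,w_{kk})\in\mathbb R^k$. Its coordinates are tame, so its law converges to $\gamma$ by Proposition 8. By (5.3) and polarization, the Gram matrix of their gradients tends to $2I$ in probability. Thus $c=\sqrt2$. Since $w(\tilde x)-w(x)=\varepsilon(zx^*+xz^*+zz^*)$, inequality (7.1) holds with $\theta_N=2\varepsilon$.

Now fix $c'>c$. The invariant set
$$W_N=\{x:\ \|d\Phi_x\|\le(c+c')/2,\ \ |\Phi(x)|\le\tfrac c2\theta_N^{-1/2}\}$$
has measure tending to 1. For large $N$, the map $\Phi$ is $c'$-Lipschitz on $W_N$. Indeed, use (7.1) if $|\tilde x-x|\le\theta_N^{-1/2}$, and the bound on $|\Phi|$ otherwise.

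By Kirszbraun's theorem, $\Phi|_{W_N}$ has a $c'$-Lipschitz extension to $M_{N,n}$. Averaging over the relevant group makes the extension equivariant, or invariant, without changing it on $W_N$. Its law on $X$ still converges to $\gamma$.

By (P2), $\mathcal P$ contains $1/c'$ times the target Gauss space, or $1/c'$ times its $\mathbb T$-quotient in case (2). Let $c'\downarrow c$ and then $k\to\infty$. ∎

## 8. Conclusion of the proofs

*Proof of Theorem 1.* By (P1), every subsequence has a further subsequence along which the chordal and Riemannian spaces converge, say to $\mathcal P_{\rm ch}$ and $\mathcal P_{\rm Riem}$. The chordal distance is at most the Riemannian distance, so $\mathcal P_{\rm ch}\subset\mathcal P_{\rm Riem}$. Propositions 11 and 12 show that both equal the asserted limit. This proves (1)–(3).

For (4), fix a metric for the topology of pyramids. By (1.2), there is an increasing sequence $N_n\ge2n$ such that $\sqrt{\beta N_n}\,G_{N_n,n}$ is within $1/n$ of $\Gamma^{\infty n}/U^F(n)$. Apply (3) along this sequence. ∎

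*Proof of Corollary 2.* (a) Sufficiency is the case $\alpha=0$ of Theorem 1. For necessity, suppose that $n/N\to\alpha>0$ along a subsequence, and let $\mathcal P$ be $\Gamma^\infty$ or $\mathbb T\backslash\Gamma^\infty$, as appropriate. By Proposition 12, every limit point of this subsequence contains $\sigma_\alpha\mathcal P$. The observable diameter is monotone and homogeneous, and it is positive and finite for $\mathcal P$. Since $\sigma_\alpha>1$, we have $\sigma_\alpha\mathcal P\not\subset\mathcal P$.

(b) We have $\operatorname{ObsDiam}(\Gamma^\infty;-\kappa)=2\Psi^{-1}(1-\kappa/2)$; see [ST]. The limit formula of [OS] states that, if $Z_N\to\mathcal P$, then
$$\operatorname{ObsDiam}(\mathcal P;-\kappa)=\lim_{t\downarrow0}\liminf_N\operatorname{ObsDiam}(Z_N;-(\kappa+t)),$$
and likewise with $\limsup$. Monotonicity in $\kappa$ and continuity of $\Psi^{-1}$ give the first assertion.

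For the second, let $\mu_{Z_N}(A_N)\ge v$, and let $\nu$ be a subsequential limit of the laws of $\min(d(\cdot,A_N),r)$. Then $\nu(\{0\})\ge v$. By (P2) and (P3), $\nu$ is a weak limit of laws of $s$-Lipschitz functions on Gauss spaces. The Gaussian isoperimetric inequality and the portmanteau theorem give, for $0<t<r/2$,
$$\nu((-\infty,r-t])\ge\Psi\big(\Psi^{-1}(v)+(r-2t)/s\big).$$
Along the subsequence, $\liminf\mu_{Z_N}(A_N^r)\ge\nu((-\infty,r))$. Letting $t\downarrow0$ gives the lower bound.

For the matching upper bound, take sublevel sets of one real coordinate of the Lipschitz maps constructed in Section 7, and let $c'\downarrow1/s$. ∎
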